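\documentclass[a4paper,reqno,11pt]{article}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\d{\mathrm d}
\def\e{\mathrm{e}}
\def\pa{\partial}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\supp{\operatorname{supp}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\numberwithin{equation}{section}

\begin{document}

\title{The finite-temperature discrete Bessel process and the classification of normalized solutions to the cylindrical Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
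\maketitle

\begin{abstract}
Cafasso and Ruzza proved that the largest particle distribution of the finite-temperature discrete Bessel process solves the cylindrical Toda equation.
We extend their theorem to a family of solutions indexed by measures on the real line, and we prove the converse: every family of distribution functions solving the equation comes from exactly one such measure.
The solution is smooth at the origin precisely when the measure lives on the half-integers, and there are distribution functions for which this fails.
We also solve the initial value problem at Poissonization parameter $0$ for arbitrary positive data, with the exact interval of existence and with uniqueness under no growth assumption.
Uniqueness persists for the 2D Toda equation without radial symmetry.
\end{abstract}

\section{Introduction and results}

\subsection{The cylindrical Toda equation and its normalized solutions}

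Let $\Z':=\Z+\tfrac12$, and let $\mathbb P(\lambda)=\e^{-L^2}L^{2|\lambda|}(\dim\lambda/|\lambda|!)^2$ be the Poissonized Plancherel measure on partitions. To a function $\sigma$ on $\Z'$ one attaches the multiplicative average
\be
\label{eq:Qsigma}
Q_\sigma(L,s):=\sum_\lambda\mathbb P(\lambda)\prod_{i\geq1}\bigl(1-\sigma(\lambda_i-i-s)\bigr),\qquad L>0,\ s\in\Z'.
\ee
Suppose that $0\leq\sigma\leq1$ and $\sum_{l<0}\sigma(l)<\infty$. Then $Q_\sigma(L,\cdot)$ is the distribution function of the largest particle in the {\it finite-temperature discrete Bessel process}~\cite{Borodin,BB,CR}, whose kernel is $\sum_{l\in\Z'}\sigma(l)\mathrm J_{a+l}(2L)\mathrm J_{b+l}(2L)$.
The main theorem of Cafasso and Ruzza~\cite[Theorem~I]{CR} states that, wherever it is positive, $Q=Q_\sigma$ satisfies the {\it cylindrical Toda equation}
\be
\label{eq:cToda}
\frac{\pa^2}{\pa L^2}\log Q(L,s)+\frac1L\frac{\pa}{\pa L}\log Q(L,s)+4=4\,\frac{Q(L,s+1)Q(L,s-1)}{Q(L,s)^2}.
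\ee
Our aim is to enlarge this family of solutions until the statement becomes an equivalence.

\medskip

Let $0<L_*\leq+\infty$. We call $Q$ a {\it solution on $(0,L_*)$ with edge $s_0\in\Z'\cup\{-\infty\}$} if $Q(\cdot,s)$ vanishes identically for $s<s_0$, while for $s\geq s_0$ it is positive, of class $C^2$, and satisfies~\eqref{eq:cToda}. A solution is {\it normalized} if
\begin{itemize}
\item[(N1)] for every $L\in(0,L_*)$ we have $Q(L,s)\to1$ as $s\to+\infty$;
\item[(N2)] for every $\varepsilon>0$ and all large enough $s$, we have $Q(L,s)=\mathrm O(L^{-\varepsilon})$ as $L\to0$.
\end{itemize}
Any family of distribution functions $Q(L,\cdot)$ which is continuous in $L$ and satisfies~\eqref{eq:cToda} wherever it is positive is a normalized solution\footnote{Where $Q(\cdot,s)>0$, the function $L^2+\log Q(L,s)$ is convex in $\log L$, so it cannot tend to $-\infty$ at a point of $(0,L_*)$. Hence $Q(\cdot,s)$ is positive everywhere or nowhere.}.

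The normalized solutions will be indexed by measures which resemble the counting measure of $\Z'$ near $-\infty$. A positive Borel measure $\rho$ on $\R$, finite on bounded sets, is {\it admissible} if the following holds for some $m\in\Z$ (and hence for all smaller $m$).
\begin{itemize}
\item[(A1)] The restriction of $\rho$ to $(-\infty,m)$ consists of atoms at points $\zeta_k=k-\tfrac12+\epsilon_k$, for integers $k\leq m$, where $|\epsilon_k|\leq\tfrac14$ and $\sum_{k\leq m}\epsilon_k$ converges.
\item[(A2)] The product $\prod_{k\leq m}g_k$ converges to a positive number, where
\be
\label{eq:E}
g_k:=\rho(\{\zeta_k\})E_{k-1}(\zeta_k)^2,\qquad
E_n(l):=\frac1{\Gamma(l-n+\frac12)}\prod_{k\leq n}\Bigl(1-\frac{\epsilon_k}{l-k+\frac12}\Bigr),\quad n\leq m,\ l\geq n.
\ee
\end{itemize}
Convergence need not be absolute. By summation by parts, the product defining $E_n(l)$ converges and stays between two positive constants for $l\geq n$. Let $L_\rho$ be the supremum of the $L\geq0$ such that $\int_1^{+\infty}L^{2l}\,\Gamma(l)^{-2}\d\rho(l)<\infty$. For $0<L<L_\rho$ and $n=-s-\tfrac12$, we define
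\be
\label{eq:Qrho}
Q_\rho(L,s):=\e^{-L^2}\lim_{M\to-\infty}L^{M^2-n^2}\det\left[\int_{[M,+\infty)}l^{\,i+j}L^{2l}E_M(l)^2\,\d\rho(l)\right]_{i,j=0}^{n-M-1},
\ee
where $M$ runs over the integers. By Heine's formula, this is a version of~\eqref{eq:Qsigma} in which the parts of $\lambda$ are real numbers.

\begin{framed}
\begin{theoremintro}
\label{thm:1}
Let $0<L_*\leq+\infty$.
\begin{itemize}
\item[(i)] If $\rho$ is admissible and $L_\rho\geq L_*$, then the limit~\eqref{eq:Qrho} exists and $Q_\rho$ is a normalized solution on $(0,L_*)$.
\item[(ii)] Every normalized solution on $(0,L_*)$ equals $Q_\rho$ for exactly one admissible $\rho$ with $L_\rho\geq L_*$.
\item[(iii)] The functions $Q_\rho(\cdot,s)$ all extend to $C^\infty$ functions of $L^2\in[0,L_*^2)$ if and only if $\rho$ is carried by $\Z'$. In this case $Q_\rho=Q_\sigma$, where $\sigma(l)=1-\rho(\{l\})$.
\end{itemize}
\end{theoremintro}
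\end{framed}

We prove this in Section~\ref{sec:thm1}.

If $0\leq\sigma\leq1$ and $\sum_{l<0}\sigma(l)<\infty$, the measure $\rho=\sum_{l\in\Z'}(1-\sigma(l))\delta_l$ is admissible, with $\epsilon_k=0$, $g_k=1-\sigma(k-\frac12)$, and $L_\rho=+\infty$. Thus Theorem~\ref{thm:1} contains~\cite[Theorem~I]{CR}. The passage from $\Z'$ to $\R$ is needed even if one cares only about probability distributions. Indeed, we show in Section~\ref{sec:example} that for
\be
\label{eq:example}
\rho=\sum_{l\in\Z',\ l<0}\delta_l+\eta\,\delta_{\frac12+\vartheta},\qquad0<\vartheta<1,\quad0<\eta\leq\e^{-\pi^2\vartheta(1+\vartheta)/3},
\ee
$Q_\rho(L,\cdot)$ is a distribution function for every $L>0$, although $Q_\rho$ is not of the form~\eqref{eq:Qsigma}. The literal converse of~\cite[Theorem~I]{CR} is therefore false. We do not give a criterion on a general $\rho$ for $Q_\rho$ to be monotone in $s$.

\medskip

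Earlier work on~\eqref{eq:cToda} constructs or analyzes particular solutions. The case where $\sigma$ is an indicator function goes back to Okounkov~\cite{Okounkov}. Lazag~\cite{Lazag} extended~\cite[Theorem~I]{CR}, for the same class of $\sigma$, to Schur measures and the full 2D Toda hierarchy, whose higher flows we do not consider. Other determinantal solutions of cylindrical Toda equations appear in~\cite{Widom,TW}.

The closest result concerning arbitrary solutions is due to Zhang~\cite{Zhang}. It states that the doubly infinite Toda lattice has a solution for all real times if and only if the two half-line spectral measures of the initial Jacobi matrix have all exponential moments, and that this solution is unique. Since~\eqref{eq:cToda} becomes the Toda lattice in the time $\log L^2$, this describes the solutions with $L_*=+\infty$ and $s_0=-\infty$ by their data at a fixed $L>0$. It does not address the condition~(N1), nor the point $L=0$, which corresponds to time $-\infty$. We use Zhang's argument for analyticity in time (Lemma~\ref{lemma:analytic} below).

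\subsection{The initial value problem at \texorpdfstring{$L=0$}{L=0}}

Let $s_0\in\Z'\cup\{-\infty\}$, and let $Q^0$ be any function on $\Z'$ which is positive for $s\geq s_0$ and zero for $s<s_0$. With the convention $0/0=0$, put $w(s):=Q^0(s+1)Q^0(s-1)/Q^0(s)^2$, and let $L_{\max}\in[0,+\infty]$ be the supremum of the $L\geq0$ such that
\be
\label{eq:Lmax}
\sum_{s\in\Z',\ s>0}\frac{L^{2s}}{\Gamma(s)^2}\left(\frac{Q^0(s+1)}{Q^0(s)}+\frac{Q^0(-s-1)}{Q^0(-s)}\right)<\infty.
\ee
In the next result nothing is assumed about the solution as $s\to\pm\infty$.

\begin{framed}
\begin{theoremintro}
\label{thm:2}
A solution on $(0,L_*)$ with edge $s_0$ such that $\lim_{L\to0}Q(L,s)=Q^0(s)$ for all $s$ exists if and only if $L_*\leq L_{\max}$. It is unique, and it is given by the convergent series
\be
\label{eq:series}
Q(L,s)=Q^0(s)\sum_\lambda\mathbb P(\lambda)\prod_{(i,j)\in\lambda}w(s+i-j).
\ee
If $Q^0$ is a distribution function, then $L_{\max}=+\infty$ and $Q=Q_\sigma$, where $\sigma(-s)=1-Q^0(s-1)/Q^0(s)$ satisfies $0\leq\sigma\leq1$ and $\sum_{l<0}\sigma(l)<\infty$.
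\end{theoremintro}
\end{framed}

We prove this in Section~\ref{sec:thm2}.

The series~\eqref{eq:series} is a specialization of the hypergeometric tau functions of Orlov and Scherbin~\cite{OS}, and it is known to be a formal solution. Its first two terms give the expansion of~\cite[Theorem~II]{CR}. The point of Theorem~\ref{thm:2} is that there is no other solution, and that no solution survives beyond $L_{\max}$. For instance, the Fermi factor $\sigma(l)=(1+q^l)^{-1}$, $0<q<1$, gives the solution with step-like initial data whose large-$L$ asymptotics were found by Cafasso, Mucciconi, and Ruzza~\cite{CMR}. By Theorem~\ref{thm:2}, it is the only positive solution with those data.

The edge has to be prescribed: the solutions~\eqref{eq:example} have edge $-\frac32$, but the same limit at $L=0$ as $Q_\sigma$ with $\sigma=\mathbf 1_{l>0}$, whose edge is $-\frac12$.

\subsection{Uniqueness for the 2D Toda equation}

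As observed in~\cite{CR}, equation~\eqref{eq:cToda} says that $F_s(x,y)=\e^{xy}Q(\sqrt{xy},s)$ satisfies the 2D Toda equation
\be
\label{eq:2D}
\frac{\pa^2}{\pa x\,\pa y}\log F_s=\frac{F_{s+1}F_{s-1}}{F_s^2}.
\ee
The dependence on $xy$ alone is in fact forced by the values on the axes.

\begin{framed}
\begin{theoremintro}
\label{thm:3}
Let $Q^0$ and $s_0$ be as in Theorem~\ref{thm:2}. Let $F_s\in C^2\bigl([0,X)\times[0,Y)\bigr)$ vanish for $s<s_0$, and be positive and satisfy~\eqref{eq:2D} for $s\geq s_0$. If $F_s(x,0)=F_s(0,y)=Q^0(s)$ for all $x,y,s$, then $XY\leq L_{\max}^2$ and $F_s(x,y)=\e^{xy}Q(\sqrt{xy},s)$, with $Q$ as in~\eqref{eq:series}.
\end{theoremintro}
\end{framed}

The proof, in Section~\ref{sec:thm3}, shows that every such solution is absolutely monotone in $x$.

Matetski, Quastel, and Remenik derived~\eqref{eq:2D} for polynuclear growth and left its well-posedness open~\cite[Section~2.2]{MQR}. For $Q^0=\mathbf 1_{s\geq-1/2}$, Theorem~\ref{thm:3} gives uniqueness in their narrow wedge case, with the data prescribed on the light cone. We do not treat general initial heights.

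\subsection{Organization of the rest of the paper}

Section~\ref{sec:2} concerns a class of Coulomb gas partition functions which solve the Toda lattice. Section~\ref{sec:3} contains the main step: every solution whose velocities at time $-\infty$ are finite and not all equal is such a partition function. Sections~\ref{sec:thm1}, \ref{sec:thm2}, and~\ref{sec:thm3} are devoted to the three theorems.

\section{Preliminaries on Coulomb gas tau functions}\label{sec:2}

A pair $(\alpha,\beta)$ of positive Borel measures on $\R$ is {\it separated} if, for some $\kappa\in\R$ and $\gamma>0$, $\alpha$ is carried by $[\kappa+\gamma,+\infty)$, $\beta$ is carried by $(-\infty,\kappa-\gamma]$, and
\be
\wh\alpha(u):=\int\e^{ux}\d\alpha(x),\qquad\wh\beta(u):=\int\e^{-uy}\d\beta(y)
\ee
are both finite for some $u\in\R$. The supremum of such $u$ is the {\it abscissa} of the pair. Writing $\Delta$ for the Vandermonde determinant, we set, for $p,q\geq0$ and $r\in\Z$,
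\be
Z_{p,q}(u):=\frac1{p!\,q!}\int\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i-y_j)^2}\prod_{i=1}^p\e^{ux_i}\d\alpha(x_i)\prod_{j=1}^q\e^{-uy_j}\d\beta(y_j),\qquad
T_r(u;\alpha,\beta):=\sum_{p-q=r}Z_{p,q}(u).
\ee
Sums of this type are the classical multi-soliton tau functions, see, e.g.,~\cite{Hirota,Zabrodin}. We prove the properties we need.

Note that $T_r(u)=\int\e^{uz}\d\nu_r(z)$ for a positive measure $\nu_r$, where $z=\sum x_i-\sum y_j$. Translating both measures by $a$ multiplies $T_r$ by $\e^{rau}$, so we can always reduce to $\kappa=0$. In that case $\nu_r$ is carried by $[0,+\infty)$.

\begin{lemma}
\label{lemma:gas}
\noindent{\it(i)} Below the abscissa, every $T_r$ is finite. Moreover, $h:=Z_{1,1}$ tends to $0$ as $u\to-\infty$, and
\be
\label{eq:sandwich}
1\leq T_0\leq\e^h,\qquad\wh\alpha\leq T_1\leq\e^h\,\wh\alpha,\qquad\wh\beta\leq T_{-1}\leq\e^h\,\wh\beta.
\ee

\noindent{\it(ii)} Let the pairs $(\alpha^K,\beta^K)$ be separated with the same $\kappa,\gamma$ and converge vaguely to $(\alpha,\beta)$. If $\wh\alpha^K(u_1)$ and $\wh\beta^K(u_1)$ are bounded in $K$, then $T_r(u;\alpha^K,\beta^K)\to T_r(u;\alpha,\beta)$ for all $r$ and all $u<u_1$.

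\noindent{\it(iii)} Two pairs which are separated with the same $\kappa,\gamma$ and have the same $T_1$ and $T_{-1}$ near $-\infty$ are equal.
\end{lemma}
\begin{proof}
We take $\kappa=0$.

\noindent{\it(i)} Let $r=p-q\geq0$. Up to a sign, $\Delta(x)\Delta(y)/\prod(x_i-y_j)$ is the Cauchy--Vandermonde determinant of the $p$ functions $(x-y_1)^{-1},\dots,(x-y_q)^{-1},1,x,\dots,x^{r-1}$ at the points $x_1,\dots,x_p$. By Andr\'eief's identity, the integral over $x$, divided by $p!$, is the Gram determinant of these functions in $L^2(\e^{ux}\d\alpha)$. Hadamard's inequality, followed by integration over $y$, gives
\be
\label{eq:Hadamard}
Z_{q+r,q}(u)\leq\frac{h(u)^q}{q!}\prod_{j=0}^{r-1}\int x^{2j}\e^{ux}\d\alpha(x).
\ee
The case $r\leq0$ is symmetric. Since $h\leq\wh\alpha\,\wh\beta/(4\gamma^2)$, all the claims follow.

\noindent{\it(ii)} The measures $\e^{u_1x}\d\alpha^K$ and $\e^{-u_1y}\d\beta^K$ have bounded masses and converge vaguely, and hence so do their products. With respect to these products, the integrand of $Z_{p,q}(u)$ is continuous and vanishes at infinity on $[\gamma,+\infty)^p\times(-\infty,-\gamma]^q$. Thus each $Z_{p,q}(u)$ converges, and~\eqref{eq:Hadamard} dominates the sum uniformly in $K$.

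\noindent{\it(iii)} The functions $T_{\pm1}$ determine $\nu_{\pm1}$. The measure $\nu_1$ is $\alpha$ plus terms with $p+q\geq3$, and $\nu_{-1}$ is the reflection of $\beta$ plus such terms. In these terms $z$ exceeds each of the $|x_i|$ and $|y_j|$ by at least $2\gamma$. Therefore, if the two pairs agree on $(-a,a)$, they agree on $(-a-2\gamma,a+2\gamma)$. They agree for $a=\gamma$, and we conclude by induction.
\end{proof}

\begin{lemma}
\label{lemma:ph}
Let $(\alpha,\beta)$ be separated, and suppose that $\zeta=\max\supp\beta$ is an isolated point of $\supp\beta$, of mass $1/g$. Put $\alpha^\flat:=(x-\zeta)^{-2}\alpha+g\,\delta_\zeta$ and $\beta^\flat:=(y-\zeta)^2\beta$. Then $(\alpha^\flat,\beta^\flat)$ is separated and
\be
\label{eq:ph}
T_r(u;\alpha,\beta)=g^{-1}\e^{-u\zeta}\,T_{r+1}(u;\alpha^\flat,\beta^\flat),\qquad r\in\Z.
\ee
\end{lemma}
\begin{proof}
The pair is separated because $\zeta$ is isolated. The configurations on the left in which some $y_j$ equals $\zeta$ correspond, by deleting this point, to those on the right in which no $x_i$ equals $\zeta$. The other configurations on the left correspond, by adding $\zeta$ to the $x_i$, to the other configurations on the right. In both cases the weights are equal, by the definition of $\alpha^\flat$ and $\beta^\flat$.
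\end{proof}

The transformation can be inverted whenever the lowest point of $\supp\alpha^\flat$ is isolated.

\begin{corollary}
\label{cor:bilinear}
If $\supp\beta$ has no finite accumulation point, then $T_rT_r''-(T_r')^2=T_{r+1}T_{r-1}$ below the abscissa, for all $r\in\Z$.
\end{corollary}
\begin{proof}
If $\beta=0$, then $T_r=0$ for $r<0$, $T_0=1$, and Heine's formula gives
\be
\label{eq:Heine}
T_r(u;\alpha,0)=\det\bigl[\wh\alpha^{(i+j)}(u)\bigr]_{i,j=0}^{r-1},\qquad r\geq1.
\ee
The claim is then the Desnanot--Jacobi identity. The equation is preserved when all $T_r$ are multiplied by the same function $c\,\e^{au}$, so~\eqref{eq:ph} extends it to finitely supported $\beta$. In general we restrict $\beta$ to $[-K,+\infty)$ and let $K\to+\infty$. The corresponding measures increase to $\nu_r$, so their Laplace transforms converge together with all derivatives.
\end{proof}

\section{Coulomb gas characterization of solutions}\label{sec:3}

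Given a solution $Q$ on $(0,L_*)$, we set
\be
\label{eq:tau}
u:=\log L^2,\qquad n:=-s-\tfrac12,\qquad\tau_n(u):=L^{n^2}\e^{L^2}Q(L,s),
\ee
as well as $u_*:=\log L_*^2$ and $N:=-s_0-\frac12\in\Z\cup\{+\infty\}$. Then $\tau_n>0$ for $n\leq N$, $\tau_n=0$ for $n>N$, and~\eqref{eq:cToda} is equivalent to the Toda lattice
\be
\label{eq:Toda}
(\log\tau_n)''=A_n:=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad n\leq N,\ u<u_*.
\ee
In particular, every $\tau_n$ is $C^\infty$. With $v_n:=(\log\tau_n)'$ and $b_n:=v_n-v_{n-1}$, we have
\be
\label{eq:Flaschka}
b_n'=A_n-A_{n-1}\quad(n\leq N),\qquad A_n'=(b_{n+1}-b_n)A_n\quad(n<N).
\ee
For integers $P<R\leq N$, let $J_{P,R}(u)$ be the symmetric tridiagonal matrix with diagonal entries $b_{P+1},\dots,b_R$ and off-diagonal entries $\sqrt{A_{P+1}},\dots,\sqrt{A_{R-1}}$.

\subsection{Truncation}

Fix $u_0<u_*$ and $P<R\leq N$. Let $\mu$ be the spectral measure of $J_{P,R}(u_0)$ at the first basis vector, rescaled to have mass $\tau_{P+1}(u_0)/\tau_P(u_0)$. Its atoms are the $R-P$ eigenvalues of this matrix. The {\it truncation} of $\tau$ to $[P,R]$ at $u_0$ is
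\be
\label{eq:truncation}
\wt\tau_n(u):=\tau_P(u_0)\,\e^{v_P(u_0)(u-u_0)}\,T_{n-P}(u-u_0;\mu,0).
\ee
It is positive for $P\leq n\leq R$ and zero otherwise, and it satisfies~\eqref{eq:Toda} for $P\leq n\leq R$ by Corollary~\ref{cor:bilinear}. This is Moser's solution of the finite lattice~\cite{Moser}. The next lemma, stated in~\cite{Zhang} for global solutions, is proved as in that paper.

\begin{lemma}
\label{lemma:analytic}
If $n\leq N$, $P\leq n-j$, and $R\geq\min(n+j,N)$, then $\wt\tau_n^{(j)}(u_0)=\tau_n^{(j)}(u_0)$. Moreover, every $\tau_n$ is real analytic on $(-\infty,u_*)$.
\end{lemma}
\begin{proof}
Let $D_i(u):=T_i(u;\mu,0)$, which are Hankel determinants by~\eqref{eq:Heine}. The classical formulas for the recurrence coefficients of the orthogonal polynomials of $\mu$ read
\[
\frac{D_{i+1}(0)D_{i-1}(0)}{D_i(0)^2}=A_{P+i}(u_0)\quad(0<i<R-P),\qquad
\frac{D_i'(0)}{D_i(0)}=\sum_{k=1}^ib_{P+k}(u_0)\quad(0\leq i\leq R-P).
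\]
Hence $\wt\tau_n$ and $\tau_n$ have the same value and the same first derivative at $u_0$, for $P\leq n\leq R$. Differentiating~\eqref{eq:Toda} expresses $\tau_n^{(j)}$ through the $\tau_i,\tau_i'$ with $|i-n|\leq j$ and $i\leq N$, which proves the first claim.

Each $\wt\tau_n$ is a positive combination of exponentials, and $u_0$ is arbitrary. Therefore $f=\tau_n$ satisfies $f^{(2j)}\geq0$ and $(f^{(2j+1)})^2\leq f^{(2j)}f^{(2j+2)}$ everywhere. Taylor's formula then gives $f(u+a)+f(u-a)\geq2f^{(2j)}(u)a^{2j}/(2j)!$ for $0<a<u_*-u$. Thus $|f^{(j)}|\leq C^{j+1}j!$ locally uniformly, and $f$ is analytic.
\end{proof}

\subsection{Asymptotic velocities}

Since $\log\tau_n$ is convex, the limits
\be
d_n:=\lim_{u\to-\infty}v_n(u)=\lim_{u\to-\infty}u^{-1}\log\tau_n(u)\in[-\infty,+\infty),\qquad n\leq N,
\ee
exist. When they are finite, the {\it asymptotic velocities} are $\zeta_n:=d_n-d_{n-1}$. For a normalized solution and $n$ near $-\infty$, they will turn out to be the atoms in~(A1).

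\begin{lemma}
\label{lemma:spectrum}
\noindent{\it(i)} Every eigenvalue $\xi(u)$ of $J_{P,R}(u)$ satisfies $-A_P\leq\xi'\leq A_R$. The same holds for the matrices built from a truncation.

\noindent{\it(ii)} Suppose that $d_n$ is finite for some $n<N$. Then all $d_n$ are finite, $\zeta_n$ is non-decreasing in $n$, and
\be
\label{eq:spectrum}
\zeta_{P+1}-\bigl(v_P(u)-d_P\bigr)\ \leq\ J_{P,R}(u)\ \leq\ \zeta_R+\bigl(v_R(u)-d_R\bigr).
\ee
\end{lemma}
\begin{proof}
\noindent{\it(i)} Let $J=J_{P,R}$, and let $S$ be the skew-symmetric matrix which agrees with $J/2$ above the diagonal. By~\eqref{eq:Flaschka}, $J'=[S,J]-A_P\Pi_{\rm first}+A_R\Pi_{\rm last}$, where $\Pi_{\rm first},\Pi_{\rm last}$ project onto the first and last basis vectors. The eigenvalues are simple, so $\xi'=\langle J'\phi,\phi\rangle$ for a unit eigenvector $\phi$, and the commutator does not contribute. We only used~\eqref{eq:Toda} for $P\leq n\leq R$.

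\noindent{\it(ii)} If $d_n$ is finite and $n<N$, then $A_n=v_n'$ is integrable at $-\infty$, while $u^{-1}\log A_n\to d_{n+1}+d_{n-1}-2d_n$. This limit must therefore be non-negative. Hence $d_{n\pm1}$ are finite and $\zeta_{n+1}\geq\zeta_n$, and induction gives the first two claims. By~\eqref{eq:Flaschka}, $A_n'$ is integrable at $-\infty$ as well, so $A_n\to0$. Thus $J_{P,R}(u)\to\operatorname{diag}(\zeta_{P+1},\dots,\zeta_R)$ as $u\to-\infty$, and~\eqref{eq:spectrum} follows by integrating~(i).
\end{proof}

The lower bound in~\eqref{eq:spectrum} does not depend on $R$, and the upper bound does not depend on $P$. This uniformity is what replaces growth assumptions in the next proof.

\subsection{The representation theorem}

\begin{theorem}
\label{thm:rep}
Suppose that the $d_n$ are finite and that $\zeta_m<\zeta_{m+1}$ for some $m<N$. Then there are a unique $c_m>0$ and a unique separated pair $(\alpha_m,\beta_m)$ such that
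\be
\label{eq:rep}
\tau_{m+r}(u)=c_m\,\e^{d_mu}\,T_r(u;\alpha_m,\beta_m),\qquad r\in\Z,\ u<u_*.
\ee
The abscissa of this pair is at least $u_*$, and we have $\min\supp\alpha_m=\zeta_{m+1}$ and $\max\supp\beta_m=\zeta_m$.
\end{theorem}
\begin{proof}
If~\eqref{eq:rep} holds, then~\eqref{eq:sandwich} shows that the abscissa is at least $u_*$. Letting $u\to-\infty$, it also gives $c_m=\lim\e^{-d_mu}\tau_m$, $\min\supp\alpha_m=\lim u^{-1}\log T_1=\zeta_{m+1}$, and likewise $\max\supp\beta_m=\zeta_m$. Uniqueness then follows from Lemma~\ref{lemma:gas}(iii).

We turn to existence. Equation~\eqref{eq:Toda} is invariant under $\tau_n(u)\mapsto\e^{-\kappa nu}\tau_{n+m}(u+u_0)$. Choosing $\kappa=(\zeta_m+\zeta_{m+1})/2$ and $u_0$ close enough to $-\infty$, we may assume that
\be
m=0,\qquad\zeta_1=-\zeta_0=2\gamma>0,\qquad u_*>0,\qquad v_0(0)-d_0\leq\gamma.
\ee
For $K\geq1$ put $R=\min(K,N)$, and let $\tau^K$ be the truncation of $\tau$ to $[-K,R]$ at $0$. A superscript $K$ marks the quantities built from it.

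\smallskip\noindent{\it Step 1: a gap which is uniform in $K$.}
By~\eqref{eq:spectrum}, we have $J_{-K,0}(0)\leq-\gamma$ and $J_{0,R}(0)\geq\gamma$. These are the two diagonal blocks of $J_{-K,R}(0)$. By the min-max principle, this matrix has $K$ eigenvalues in $(-\infty,-\gamma]$ and $R$ eigenvalues in $[\gamma,+\infty)$. Applying the inverse of Lemma~\ref{lemma:ph} $K$ times to~\eqref{eq:truncation}, we obtain
\be
\tau^K_r(u)=c^K\e^{a^Ku}\,T^K_r(u),\qquad T_r^K(u):=T_r(u;\alpha^K,\beta^K),
\ee
where $c^K>0$, $a^K\in\R$, and $\alpha^K,\beta^K$ are finitely supported in $[\gamma,+\infty)$ and $(-\infty,-\gamma]$, respectively.

\smallskip\noindent{\it Step 2: bounds on $c^K$ and $a^K$.}
We have $A^K_{-K}=A^K_R=0$. By Lemma~\ref{lemma:spectrum}(i), the eigenvalues of $J^K_{0,R}(u)$ are non-increasing and those of $J^K_{-K,0}(u)$ are non-decreasing. For $u\leq0$ we deduce $b_1^K(u)\geq\gamma$ and $b_0^K(u)\leq-\gamma$, and so $A_0^K(u)\leq A_0(0)\e^{2\gamma u}$ by~\eqref{eq:Flaschka}. Now $(\log T_0^K)''=A_0^K$, and $\log T_0^K$ vanishes at $-\infty$ together with its derivative. Hence
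\be
0\leq(\log T_0^K)'(0)\leq\frac{A_0(0)}{2\gamma},\qquad0\leq\log T_0^K(0)\leq\frac{A_0(0)}{4\gamma^2}.
\ee
Since $\tau_0^K(0)=\tau_0(0)$ and $v_0^K(0)=v_0(0)$, the sequences $\log c^K$ and $a^K$ are bounded.

\smallskip\noindent{\it Step 3: passage to the limit.}
Along a subsequence, $c^K\to c>0$ and $a^K\to a$. Put $f_r(u):=c^{-1}\e^{-au}\tau_r(u)$. By Lemma~\ref{lemma:analytic},
\be
\label{eq:jets}
(T_r^K)^{(j)}(0)\to f_r^{(j)}(0),\qquad r\in\Z,\ j\geq0,
\ee
both sides being zero if $r>N$. The masses of $\alpha^K$ and $\beta^K$ are at most $T_1^K(0)$ and $T_{-1}^K(0)$, so they are bounded. Along a further subsequence, $(\alpha^K,\beta^K)$ converges vaguely to a separated pair $(\alpha,\beta)$. By Lemma~\ref{lemma:gas}(ii), $T_r^K(u)\to T_r(u):=T_r(u;\alpha,\beta)$ for $u<0$.

\smallskip\noindent{\it Step 4: identification of the limit.}
All derivatives of $T_r^K$ are non-negative and non-decreasing. Applying Taylor's formula to $T^K_r$ and using~\eqref{eq:jets}, we get
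\be
\Bigl|T_r(u)-\sum_{i<j}f_r^{(i)}(0)\frac{u^i}{i!}\Bigr|\leq f_r^{(j)}(0)\frac{|u|^j}{j!},\qquad u<0,\ j\geq1.
\ee
Since $f_r$ is analytic, $T_r=f_r$ on a left neighborhood of $0$, and hence on $(-\infty,0)$. By Landau's theorem~\cite[Chapter~II, \S5]{Widder}, the Laplace transform of a positive measure on $[0,+\infty)$ is singular at its abscissa of convergence, if the latter is finite. As $f_r$ is analytic on $(-\infty,u_*)$, it follows that $T_r$ is finite and equal to $f_r$ on this whole interval. Finally, $T_0\to1$ at $-\infty$, which forces $a=d_0$.
\end{proof}

\begin{lemma}
\label{lemma:chain}
Suppose that the $d_k$ are finite, that $n<N$, and that $\zeta_{n-1}<\zeta_n<\zeta_{n+1}$. Then, with $g_n=c_n/c_{n-1}$,
\be
\label{eq:chain}
\alpha_{n-1}=(x-\zeta_n)^{-2}\alpha_n+g_n\delta_{\zeta_n},\qquad\beta_n=(y-\zeta_n)^{-2}\beta_{n-1}+g_n^{-1}\delta_{\zeta_n}.
\ee
\end{lemma}
\begin{proof}
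By~\eqref{eq:rep} and~\eqref{eq:sandwich}, as $u\to-\infty$ we have both $\tau_{n-1}\sim c_{n-1}\e^{d_{n-1}u}$ and $\tau_{n-1}\sim c_n\e^{d_nu}\wh\beta_n(u)$. Thus $\beta_n(\{\zeta_n\})=\lim\e^{u\zeta_n}\wh\beta_n(u)=1/g_n$. Consequently,
\[
T_{-2}(u;\alpha_n,\beta_n)\geq Z_{0,2}(u)\geq g_n^{-1}\e^{-u\zeta_n}\int(y-\zeta_n)^2\e^{-uy}\d\beta_n(y).
\]
On the other hand, $u^{-1}\log T_{-2}\to d_{n-2}-d_n=-\zeta_n-\zeta_{n-1}$. Hence $\beta_n$ gives no mass to $(\zeta_{n-1},\zeta_n)$. Lemma~\ref{lemma:ph} now produces a representation~\eqref{eq:rep} with $m=n-1$, and~\eqref{eq:chain} follows from uniqueness.
\end{proof}

If~\eqref{eq:chain} holds for all $n\leq m$, and $\max\supp\beta_n=\zeta_n\to-\infty$ as $n\to-\infty$, then iteration gives, for $n\leq m$,
\be
\label{eq:iterated}
\alpha_n=\frac{\alpha_m}{\prod_{n<j\leq m}(x-\zeta_j)^2}+\sum_{n<k\leq m}\frac{g_k\,\delta_{\zeta_k}}{\prod_{n<j<k}(\zeta_k-\zeta_j)^2},\qquad
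\beta_n=\sum_{k\leq n}\frac{g_k^{-1}\,\delta_{\zeta_k}}{\prod_{k<j\leq n}(\zeta_j-\zeta_k)^2}.
\ee

\section{Proof of Theorem~\texorpdfstring{\ref{thm:1}}{I}}\label{sec:thm1}

\subsection{From measures to solutions}

Let $\rho$ be admissible with $L_\rho\geq L_*$, and let $m,\zeta_k,\epsilon_k,g_k$ be as in (A1) and (A2). For $n\leq m$ define
\be
\label{eq:data}
c_n:=\prod_{k\leq n}g_k,\qquad d_n:=\frac{n^2}2+\sum_{k\leq n}\epsilon_k,\qquad\alpha_n:=E_n^2\,\rho|_{[n,+\infty)},
\ee
and define $\beta_n$ by~\eqref{eq:iterated}. Since $E_n(l)=(l-\zeta_n)E_{n-1}(l)$, the relations~\eqref{eq:chain} hold for $n\leq m$, and so does the first formula in~\eqref{eq:iterated}.

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
For large $l$, $E_n(l)\Gamma(l)$ lies between two powers of $l$, so $\wh\alpha_n(u)<\infty$ for $u<u_*$. We have $g_k\to1$ as $k\to-\infty$, $|\zeta_j-\zeta_k|\geq|j-k|/2$, and $x-\zeta_j\geq(m-j+1)/4$ for $x\geq m\geq j$. Hence~\eqref{eq:iterated} gives, for $u<u_*$ and a constant $C(u)$ independent of $n\leq m$,
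\be
\label{eq:uniform}
\e^{-nu}\wh\alpha_n(u)+\e^{nu}\wh\beta_n(u)\leq\frac{(16\,\e^u)^{m-n}}{(m-n)!^2}\,\e^{-mu}\wh\alpha_m(u)+C(u)\sum_{i\geq0}\frac{(4\,\e^u)^i}{i!^2}.
\ee
The right-hand side is bounded in $n$. By Lemma~\ref{lemma:ph}, the formula
\be
\label{eq:deftau}
\tau_{n+r}(u):=c_n\e^{d_nu}\,T_r(u;\alpha_n,\beta_n),\qquad r\in\Z,\ u<u_*,
\ee
defines a sequence $\tau$ which does not depend on the choice of $n\leq m$. The function $\tau_{m+r}$ is positive if $r\leq\#\supp\alpha_m$ and zero otherwise. By Corollary~\ref{cor:bilinear}, $\tau$ corresponds under~\eqref{eq:tau} to a solution $Q$ on $(0,L_*)$.

To identify $Q$, let $n\in\Z$ and $M<\min(m,n)$. Applying Lemma~\ref{lemma:ph} $m-M$ times gives
\be
c_m\e^{d_mu}\,T_{n-m}\bigl(u;\alpha_m,\beta_m|_{[M,+\infty)}\bigr)=c_M\e^{d_Mu}\,T_{n-M}(u;\alpha_M,0).
\ee
As $M\to-\infty$, the left-hand side increases to $\tau_n(u)$, and $c_M\e^{d_Mu}\sim L^{M^2}$. By~\eqref{eq:Heine}, the limit~\eqref{eq:Qrho} exists and $Q=Q_\rho$.

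Next, consider the case $\rho=\sum_{l\in\Z'}(1-\sigma(l))\delta_l$. Put $K=n-M$ and $l_i=\lambda_i-i-s$. Partitions with at most $K$ parts correspond to sequences $l_1>\dots>l_K>M$ in $\Z'$, and for them
\be
\label{eq:dim}
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j\leq K}(l_i-l_j)}{\prod_{i\leq K}\Gamma(l_i-M+\frac12)},\qquad2|\lambda|=M^2-n^2+2\sum_{i\leq K}l_i.
\ee
By~\eqref{eq:Heine}, the $M$-th term in~\eqref{eq:Qrho}, including the factor $\e^{-L^2}$, is $c_M^{-1}$ times the part of the sum~\eqref{eq:Qsigma} over these partitions. Since $c_M\to1$, we obtain
\be
\label{eq:lattice}
Q_\rho=Q_\sigma\qquad\text{when }\rho=\sum_{l\in\Z'}\bigl(1-\sigma(l)\bigr)\delta_l.
\ee

We return to a general $\rho$ and check the normalization. By~\eqref{eq:sandwich}, for $n\leq m$ we have $Q_\rho(L,s)\sim c_nL^{2\sum_{k\leq n}\epsilon_k}$ as $L\to0$, which gives~(N2). For~(N1), translate $\alpha_n$ and $\beta_n$ by $-n$, which does not change $T_0$. For $n<m$ the translated pairs are separated with $\kappa=0$ and $\gamma=\frac14$. By~\eqref{eq:iterated}, as $n\to-\infty$ they converge vaguely to
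\be
\alpha^\circ=\sum_{j\geq0}\frac{\delta_{j+1/2}}{j!^2},\qquad\beta^\circ=\sum_{j\geq0}\frac{\delta_{-j-1/2}}{j!^2}.
\ee
This is the pair $(\alpha_0,\beta_0)$ of the counting measure of $\Z'$, so~\eqref{eq:lattice} with $\sigma=0$ gives $T_0(u;\alpha^\circ,\beta^\circ)=\e^{L^2}$. By~\eqref{eq:uniform} and Lemma~\ref{lemma:gas}(ii), $T_0(u;\alpha_n,\beta_n)\to\e^{L^2}$ for every $u<u_*$. Since $c_n\to1$ and $d_n-n^2/2\to0$, (N1) follows from~\eqref{eq:deftau}.
\end{proof}

\subsection{From solutions to measures}

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
Let $Q$ be a normalized solution. We use the notation of Section~\ref{sec:3}, and all limits in $n$ are for $n\to-\infty$. Condition~(N2) gives $\liminf(d_n-n^2/2)\geq0$, so all $d_n$ are finite by Lemma~\ref{lemma:spectrum}. By convexity and~(N1), for every fixed $u<u_*-1$,
\[
d_n\leq\log\tau_n(u+1)-\log\tau_n(u)=\frac{n^2}2+\e^{u+1}-\e^u+\mathrm o(1).
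\]
Since $u$ is arbitrary, $d_n-n^2/2\to0$. Setting $\epsilon_k:=\zeta_k-k+\frac12$, we conclude that $\sum_{k\leq n}\epsilon_k$ converges to $d_n-n^2/2$.

Choose $m<N$ such that $|\epsilon_k|\leq\frac14$ for all $k\leq m+1$. Then $\zeta_{n+1}-\zeta_n\geq\frac12$ for $n\leq m$. Theorem~\ref{thm:rep} and Lemma~\ref{lemma:chain} provide $c_n,\alpha_n,\beta_n$ for all $n\leq m$, and these satisfy~\eqref{eq:iterated} with $g_k=c_k/c_{k-1}$.

We claim that $c_n\to1$. The function $T_0(u;\alpha_n,\beta_n)-1$ is the Laplace transform of a positive measure on $[\frac12,+\infty)$. Hence, for $u<u_1<u_*$,
\[
c_n\leq c_nT_0(u;\alpha_n,\beta_n)\leq c_n+\e^{(u-u_1)/2}\,c_nT_0(u_1;\alpha_n,\beta_n).
\]
By~(N1), $c_nT_0(u;\alpha_n,\beta_n)=\e^{-d_nu}\tau_n(u)\to\exp(\e^u)$. Therefore
\[
\exp(\e^u)-\e^{(u-u_1)/2}\exp(\e^{u_1})\leq\liminf c_n\leq\limsup c_n\leq\exp(\e^u),
\]
and the claim follows by sending $u\to-\infty$. In particular, $\prod_{k\leq m}g_k$ converges to $c_m$.

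Now define $E_n$ from the $\epsilon_k$ as in~\eqref{eq:E}, and put
\be
\rho:=E_m^{-2}\alpha_m+\sum_{k\leq m}g_k\,E_{k-1}(\zeta_k)^{-2}\,\delta_{\zeta_k}.
\ee
Since $\min\supp\alpha_m=\zeta_{m+1}>m$, this measure is admissible. We have $L_\rho\geq L_*$ because $\wh\alpha_m(u)<\infty$ for $u<u_*$. The data $c_m,d_m,\alpha_m,\beta_m$ attached to $\rho$ by~\eqref{eq:data} and~\eqref{eq:iterated} are those of $Q$, so $Q=Q_\rho$ by~\eqref{eq:rep} and~\eqref{eq:deftau}.

For uniqueness, suppose that $Q=Q_\rho$ for an admissible $\rho$ with $L_\rho\geq L_*$. For $n$ near $-\infty$, \eqref{eq:deftau} and~\eqref{eq:sandwich} show that the $d_n$ in~\eqref{eq:data} are those of Section~\ref{sec:3}. So $Q$ determines $\epsilon_n$ and $E_n$ for such $n$. By Theorem~\ref{thm:rep} it determines $\alpha_n=E_n^2\rho|_{[n,+\infty)}$, and hence $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
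If $\rho$ is carried by $\Z'$, then by~\eqref{eq:lattice} $Q_\rho=Q_\sigma$ is a convergent power series in $t=L^2$.

Conversely, by~\eqref{eq:deftau}, each $\e^tQ_\rho(\sqrt t,s)$ has the form $\int t^z\d\nu(z)$ for a positive measure $\nu$. If it is smooth at $t=0$, then $\nu$ is carried by $\{0,1,2,\dots\}$. Indeed, boundedness gives $\nu((-\infty,0))=0$. If the restriction of $\nu$ to $(-\infty,j]$ is carried by $\{0,\dots,j\}$, then $\int_{z>j}t^z\d\nu(z)$ is smooth and $\mathrm o(t^j)$. It is therefore $\mathrm O(t^{j+1})$, which forces $\nu((j,j+1))=0$.

Applying this to the term $Z_{0,0}$ in~\eqref{eq:deftau} shows that $d_n-n^2/2\in\Z$ for all $n\leq m$, so all $\epsilon_k$ vanish. Applying it to the term $Z_{1,0}$ of $\tau_{m+1}$ shows that $x-m-\frac12\in\Z$ for $\alpha_m$-almost every $x$. Thus $\rho$ is carried by $\Z'$.
\end{proof}

\subsection{Distribution functions which are not smooth at the origin}\label{sec:example}

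\begin{proposition}
Let $\rho$ be as in~\eqref{eq:example}. Then $Q_\rho(L,\cdot)$ is a distribution function for every $L>0$, it tends to $\mathbf 1_{s\geq-1/2}$ as $L\to0$, and $Q_\rho(L,-\frac32)=\eta\,\e^{-L^2}L^{2\vartheta}/\Gamma(1+\vartheta)^2$.
\end{proposition}
\begin{proof}
The measure is admissible, with $L_\rho=+\infty$. For a partition $\mu$ with at most $K$ parts and for real $x\geq\mu_1$, let
\[
W_\mu(x):=\mathbb P(\mu)\,L^{2x}\Biggl(\frac{\prod_{j=1}^K(x-\mu_j+j)}{\Gamma(x+K+1)}\Biggr)^2.
\]
This does not depend on $K$, and by~\eqref{eq:dim} it equals $\mathbb P\bigl((x,\mu_1,\mu_2,\dots)\bigr)$ when $x$ is an integer. We expand~\eqref{eq:Qrho} as in the proof of~\eqref{eq:lattice}, separating the terms with $l_1=\frac12+\vartheta$. This gives
\be
\label{eq:exampleformula}
Q_\rho(L,k-\tfrac32)=\mathbb P(\lambda_1<k)+\eta\sum_{\mu:\ \mu_1\leq k}W_\mu(k+\vartheta),\qquad k\in\Z,
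\ee
which vanishes for $k<0$ and implies the last two claims. By~(N1), it remains to prove monotonicity. For $k\geq0$,
\be
\label{eq:increment}
Q_\rho(L,k-\tfrac12)-Q_\rho(L,k-\tfrac32)\geq\sum_{\mu:\ \mu_1\leq k}\bigl(W_\mu(k)+\eta W_\mu(k+1+\vartheta)-\eta W_\mu(k+\vartheta)\bigr).
\ee
A summand is clearly non-negative if $W_\mu(k+1+\vartheta)\geq W_\mu(k+\vartheta)$. Otherwise, $\phi:=\log W_\mu$ has negative derivative at some point of $(k+\vartheta,k+1+\vartheta)$. Since $\phi''(x)=-2\sum_{j\geq1}(x-\mu_j+j)^{-2}\geq-\pi^2/3$ for $x\geq k$, we get $\phi'\leq(1+\vartheta)\pi^2/3$ on $[k,k+\vartheta]$. Hence $\eta W_\mu(k+\vartheta)\leq W_\mu(k)$ by the choice of $\eta$, and the summand is again non-negative.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:2}}{II}}\label{sec:thm2}

Let $N=-s_0-\frac12$. For $n\leq N$ put $c_n:=Q^0(-n-\frac12)$ and $g_n:=c_n/c_{n-1}$, and put $g_n:=0$ for $n>N$. Consider the measures
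\be
\label{eq:latticepair}
\alpha_n=\sum_{j\geq0}\frac{g_{n+1+j}}{j!^2}\,\delta_{n+j+\frac12},\qquad\beta_n=\sum_{j\geq0}\frac1{g_{n-j}\,j!^2}\,\delta_{n-j-\frac12},\qquad n\leq N.
\ee
Comparing with~\eqref{eq:Lmax}, we see that $\wh\alpha_n$ and $\wh\beta_n$ are both finite on $(-\infty,u_*)$ if and only if $L_*\leq L_{\max}$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose first that $Q$ is a solution as in the statement. Then $\tau_n\sim c_n\e^{n^2u/2}$ as $u\to-\infty$, so $d_n=n^2/2$ and $\zeta_n=n-\frac12$ for all $n\leq N$. Theorem~\ref{thm:rep} and Lemma~\ref{lemma:chain} apply for all $n<N$, with the constants $c_n$ just defined. We claim that the resulting pairs are~\eqref{eq:latticepair}.

For $\beta_n$, this is~\eqref{eq:iterated}. If $N=+\infty$, we obtain $\alpha_n$ by letting $m\to+\infty$ in~\eqref{eq:iterated}, since $\min\supp\alpha_m\to+\infty$. If $N$ is finite, then $\tau_{N+1}=0$ forces $\alpha_{N-1}$ to be a single atom. This atom sits at $\zeta_N$ and has mass $g_N$ by~\eqref{eq:sandwich}, and we use~\eqref{eq:iterated} with $m=N-1$. The claim is proved. By Theorem~\ref{thm:rep}, it implies that $Q$ is determined by $Q^0$ and that $L_*\leq L_{\max}$.

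Conversely, let $L_*\leq L_{\max}$. The pairs~\eqref{eq:latticepair} satisfy~\eqref{eq:chain} for $n\leq N$. By Lemma~\ref{lemma:ph} and Corollary~\ref{cor:bilinear}, $\tau_{n+r}:=c_n\e^{n^2u/2}T_r(u;\alpha_n,\beta_n)$ does not depend on the choice of $n\leq N$ and gives a solution on $(0,L_*)$ with edge $s_0$. Explicitly,
\be
\label{eq:T0}
Q(L,s)=Q^0(s)\,\e^{-L^2}\,T_0(u;\alpha_n,\beta_n),\qquad s\geq s_0,
\ee
which tends to $Q^0(s)$ as $L\to0$. The terms of $T_0$ are indexed by partitions $\lambda=(a_1,\dots,a_p\,|\,a_1',\dots,a_p')$ in Frobenius notation, through $x_i=n+a_i+\frac12$ and $y_i=n-a_i'-\frac12$. We have $|\lambda|=\sum_i(x_i-y_i)$ and
\be
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j}(a_i-a_j)(a_i'-a_j')}{\prod_{i,j}(a_i+a_j'+1)\prod_ia_i!\,a_i'!},\qquad\frac{g_{n+1+a}}{g_{n-a'}}=\prod_{k=-a'}^aw(s-k).
\ee
The first identity is Frobenius' formula, and the second one telescopes. Since $k=j-i$ runs from $-a'$ to $a$ along a diagonal hook with arm $a$ and leg $a'$, \eqref{eq:T0} becomes~\eqref{eq:series}.

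Finally, let $Q^0$ be a distribution function. The ratios in~\eqref{eq:Lmax} are bounded, so $L_{\max}=+\infty$. The function $\sigma$ of the statement takes values in $[0,1]$, equals $1$ on $[-s_0,+\infty)$, and satisfies $\prod_{i\geq1}(1-\sigma(-i-s))=Q^0(s)$. In particular, it is summable at $-\infty$. By Theorem~\ref{thm:1} and~\eqref{eq:Qsigma}, $Q_\sigma$ is a solution with edge $s_0$ and limit $Q^0$ at $L=0$. Hence $Q=Q_\sigma$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:3}}{III}}\label{sec:thm3}

We write the Lax pair of~\eqref{eq:2D} in the basis of partitions, using weighted versions of the up and down operators of the Young lattice (cf.~\cite{Stanley,Okounkov}).

Fix $s\geq s_0$. For integers $k\leq s-s_0$, let $v_k:=\pa_x\log F_{s-k}$ and $A_k:=F_{s-k+1}F_{s-k-1}/F_{s-k}^2$. For $k>s-s_0$, let $v_k=A_k=0$. The hypotheses give, for all $k\in\Z$,
\be
\label{eq:2Dsystem}
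A_k\geq0,\qquad\pa_yv_k=A_k,\qquad\pa_xA_k=(v_{k+1}-2v_k+v_{k-1})A_k,\qquad v_k(x,0)=0.
\ee
The content of a box $\square=(i,j)$ is $c(\square)=j-i$. We introduce three matrices indexed by partitions. If $\lambda$ is obtained from $\mu$ by adding a box $\square$, which we denote by $\mu\nearrow\lambda$, we set $D_{\lambda\mu}:=1$ and $B_{\mu\lambda}:=A_{c(\square)}$. All other entries of $D$ and $B$ are zero. The matrix $H$ is diagonal, with
\be
\label{eq:H}
H_{\mu\mu}:=\sum_{\square\text{ addable to }\mu}v_{c(\square)}-\sum_{\square\text{ removable from }\mu}v_{c(\square)}
=v_0+\sum_{\square\in\mu}\bigl(v_{c(\square)+1}-2v_{c(\square)}+v_{c(\square)-1}\bigr).
\ee
The second equality follows by telescoping along the rows of $\mu$.

Let $G(x,y)$ be the solution of $\pa_yG=BG$, $G(x,0)=I$, given by iterated integrals. Each entry $G_{\mu\lambda}$ is a finite sum of such integrals. It is non-negative, and it vanishes unless $\mu\subset\lambda$.

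\begin{proposition}
\label{prop:monotone}
For every $j\geq0$ we have $\pa_x^jF_s=F_s\sum_{|\lambda|=j}\dim\lambda\;G_{\emptyset\lambda}\geq0$.
\end{proposition}
\begin{proof}
The off-diagonal entries of $BD$ and $DB$ agree. Indeed, for $\mu\neq\lambda$, both $(\mu,\lambda)$ entries vanish unless $\lambda$ arises from $\mu$ by removing one box and adding another box $\square$, and then both equal $A_{c(\square)}$. On the diagonal, the first expression in~\eqref{eq:H} gives $[B,D]=\pa_yH$. The second expression and~\eqref{eq:2Dsystem} give $[B,H]=\pa_xB$.

It follows that $V:=\pa_xG+(D+H)G-GD$ satisfies $\pa_yV=BV$ and $V(x,0)=0$. All the products involve finite sums only. Since $V_{\mu\lambda}=0$ for $|\mu|>|\lambda|+1$, descending induction on $|\mu|$ shows that $V=0$.

The row of $D$ indexed by $\emptyset$ is zero, and $H_{\emptyset\emptyset}=\pa_x\log F_s$. So the identity $V_{\emptyset\mu}=0$ reads
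\be
\pa_x\bigl(F_sG_{\emptyset\mu}\bigr)=\sum_{\lambda:\ \mu\nearrow\lambda}F_sG_{\emptyset\lambda}.
\ee
We iterate this relation, starting from $G_{\emptyset\emptyset}=1$, and recall that $\dim\lambda$ counts the chains $\emptyset\nearrow\dots\nearrow\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Bernstein's theorem~\cite[Chapter~IV, \S3]{Widder}, a function whose derivatives of all orders are non-negative on $[0,X)$ is the sum of its Taylor series at $0$ on this interval. By Proposition~\ref{prop:monotone}, this applies to $F_s(\cdot,y)$ for every $y\in[0,Y)$. At $x=0$ we have $A_k=w(s-k)$, independently of $y$, and so
\[
G_{\emptyset\lambda}(0,y)=\dim\lambda\,\frac{y^{|\lambda|}}{|\lambda|!}\prod_{(i,j)\in\lambda}w(s+i-j).
\]
Therefore
\[
F_s(x,y)=Q^0(s)\sum_\lambda(xy)^{|\lambda|}\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^2\prod_{(i,j)\in\lambda}w(s+i-j),
\]
which is the claimed formula. In particular, \eqref{eq:series} is a solution on $(0,\sqrt{XY})$ with edge $s_0$ and limit $Q^0$ at $L=0$, and Theorem~\ref{thm:2} gives $XY\leq L_{\max}^2$.
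\end{proof}

\end{document}
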